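# Scheduling and Subset Sum Lower Bounds without SETH, and Faster Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud, Bringmann, Hermelin and Shabtay proved, under ∀∃-SETH, that AND Subset Sum is hard and that eight scheduling problems have no $\tilde O(n+P_{\max}n^{1-\varepsilon})$-time algorithm. The recently announced subexponential algorithms for $k$-SAT refute that hypothesis. We prove all of these lower bounds under much weaker hypotheses, which are not known to be affected. For seven of the eight problems it suffices that satisfiability of nondeterministic branching programs is hard, which follows from the $k$-OV conjecture. None of the eight needs a quantifier alternation.

We also give unconditional algorithms. Two of the problems are solved in deterministic time $\tilde O(nP_{\max})$, matching the lower bound. For $1||\sum w_jU_j$ we obtain time $O(nP_{\max}^2\log n)$, compared with the $O(n^2P_{\max})$ of Lawler and Moore.

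## 1. Introduction

There are $n$ jobs with positive integer processing times $p_j$. Due dates $d_j$, release dates $r_j$ and weights $w_j$ are nonnegative integers. Put $P=\sum_jp_j$ and $P_{\max}=\max_jp_j$, and let $p_\#$ be the number of distinct processing times. The eight problems of [ABHS22a] are:

- **One machine:** $1||\sum w_jU_j$, $\;1|Rej\le R|\sum U_j$, $\;1|Rej\le R|T_{\max}$ and $1|r_j,Rej\le R|C_{\max}$.
- **Two machines:** $P_2||T_{\max}$, $\;P_2||\sum U_j$ and $P_2|r_j|C_{\max}$.
- **Level order:** $P_2|\text{level-order}|C_{\max}$.

Here $U_j$ indicates that job $j$ is tardy, $T_{\max}$ is the maximum tardiness, and $C_{\max}$ is the makespan. Under $Rej\le R$, jobs of total weight at most $R$ may be rejected. In the level-order problem the jobs form a sequence of classes, and each class must finish before the next starts.

AND Subset Sum asks whether all of $N$ given Subset Sum instances are yes-instances.

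### 1.1 Previous results

**Lower bounds.** Under ∀∃-SETH, [ABHS22a] proves the following for all $\delta,\varepsilon>0$.

1. AND Subset Sum with $O(N^\varepsilon)$ integers per instance and targets $O(N^\delta)$ has no $O(N^{1+\delta-\varepsilon})$-time algorithm.
2. None of the eight problems has an $\tilde O(n+P_{\max}n^{1-\varepsilon})$-time algorithm.

To our knowledge these are still the best bounds in these parameters; see the overview in [JSW26]. Later scheduling lower bounds use the same hypothesis [HMS24] or SETH [JK23, BDW26]. The $t^{1-o(1)}$ lower bound for one Subset Sum instance with target $t$ rests on SETH [ABHS22b] or on the Set Cover Conjecture [C+16].

In October 2026, subexponential algorithms for bounded-width SAT were announced [Ope26, Cla26]. They refute SETH, and hence ∀∃-SETH. A refutation of the Set Cover Conjecture followed [CMZ26]. Given these results, all the lower bounds just listed are vacuous. Our proofs do not depend on these announcements.

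**Algorithms.** The classical bound for $1||\sum w_jU_j$, $P_2||T_{\max}$ and $P_2|r_j|C_{\max}$ is $O(nP)\le O(n^2P_{\max})$ [LM69].

- For $1||\sum w_jU_j$, later bounds include $\tilde O(d_\#n+d_\#d_{\max}P_{\max})$ [HMS24] and $\tilde O(n+d_{\max}^2)$ [JSW26], where $d_\#$ counts distinct due dates. Both are quadratic in $n$ in the worst case. The speedup of [BHKS26] concerns two or more machines.
- For $m$ machines and $w_j=p_j$, times $\tilde O(P^m)$ [FW25] and $nP_{\max}^{O(m)}$ [KPR23] are known.
- The level-order problem is solvable in time $O(nP_{\max})$ [ABHS22a]. That paper asks for the gap to be closed for the other seven problems.

### 1.2 Hypotheses

Throughout, $\nu$ is the number of Boolean variables and logarithms are binary.

A *nondeterministic branching program* is a DAG with a start vertex and an accept vertex, some of whose edges are labelled by literals. It accepts an assignment if some start–accept path has only true labels. Its size is its number of vertices and edges. The following is a weak form of a hypothesis from [AHVW16].

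> **BP-SETH.** For every $\gamma\in(0,1)$, satisfiability of nondeterministic branching programs of size at most $2^{\gamma\nu}$ cannot be decided in time $O(2^{(1-\gamma)\nu})$.

A *counting circuit* splits the variables into $q=\lceil\nu/h\rceil$ consecutive blocks of $h$ variables, the last possibly shorter. It consists of a set $A\subseteq\{0,\dots,L\}$ and Boolean functions $f_1,\dots,f_L$. Each $f_j$ is given by a truth table on at most $b$ blocks, and $b,L\ge1$. The circuit accepts $y$ if $\sum_jf_j(y)\in A$. It is *$\gamma$-local* if
$$bh\le\gamma\nu\qquad\text{and}\qquad q\log(L+q)\le\gamma\nu .$$

> **SYM-SETH.** For every $\gamma\in(0,1)$, satisfiability of $\gamma$-local counting circuits cannot be decided in time $O(2^{(1-\gamma)\nu})$.
>
> **∀∃-SYM-SETH.** For every $\alpha\in(0,1)$, the same holds when the first $\lceil\alpha\nu\rceil$ variables are quantified universally and the rest existentially.

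These hypotheses follow from standard ones.

**CNF and ACC⁰.** A polynomial-size $\mathsf{ACC}^0$ circuit can be converted in quasipolynomial time into a symmetric function of $2^{\operatorname{polylog}\nu}$ conjunctions of $\operatorname{polylog}\nu$ variables each [BT94, Wil14]. With a suitable $h=\operatorname{polylog}\nu$, the result is $\gamma$-local for every fixed $\gamma$ and large $\nu$. So SYM-SETH follows from the analogue of SETH for $\mathsf{ACC}^0$, and in particular from its analogue for polynomial-size CNFs of *unbounded* width. The same holds for the ∀∃ versions.

**Hypercliques.** Detecting an $\ell$-clique in an $r$-uniform hypergraph on $2^h$ vertices is satisfiability of a counting circuit with $q=\ell$, $b=r$, $L=\binom\ell r$ and $A=\{L\}$. This circuit is $\gamma$-local for $\ell\ge r/\gamma$ and large $h$. So the hyperclique hypothesis [LVW18], for any one uniformity $r$, implies SYM-SETH.

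**Counting circuits and formulas.** A branching program of size $O(L^22^{bh})$ can evaluate the $f_j$ in turn while keeping a count. Hence
$$\forall\exists\text{-SETH}\ \Rightarrow\ \text{SETH}\ \Rightarrow\ \text{SYM-SETH}\ \Rightarrow\ \text{BP-SETH}.$$
A De Morgan formula has a branching program of linear size. So BP-SETH also follows from the analogue of SETH for formulas of size $2^{o(\nu)}$.

**Orthogonal vectors.** Take $k$ lists of $2^h$ binary vectors of dimension at most $2^h$, and let $\nu=kh$ variables name one vector from each list. For each coordinate, a program can guess a list and a vector in it having a zero there, and check that this vector is the named one. The program has size $O(kh2^{2h})$, which is at most $2^{\gamma\nu}$ for $k\ge3/\gamma$ and large $h$. So the $k$-OV conjecture implies BP-SETH.

The new SAT algorithms do not by themselves handle unbounded-width CNFs [KPSXZ26], and they are not known to refute the $k$-OV conjecture [Chu26]. We know of no refutation of any of our three hypotheses.

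### 1.3 New results

Call a scheduling algorithm *$(\delta,\varepsilon)$-fast* if it solves instances with at most $N$ jobs and $P_{\max}\le N^\delta$ in time $O(N^{1+\delta-\varepsilon})$.

**Theorem 1 (scheduling).** Let $\delta,\varepsilon>0$.

- (a) Under BP-SETH, none of the seven problems other than level order has a $(\delta,\varepsilon)$-fast algorithm.
- (b) Under SYM-SETH, none of the eight problems has one.

This holds even when all input numbers are $N^{O(1)}$.

Taking $\delta=1$ excludes time $\tilde O(n+P_{\max}n^{1-\varepsilon})$. Taking $\delta$ large excludes time $P^{1-\varepsilon}n^{O(1)}$. To our knowledge, the first conclusion had not been derived even from SETH.

**Theorem 2 (Subset Sum).** Let $\delta,\varepsilon>0$.

- (a) Under SYM-SETH, Subset Sum with $s$ integers and target $t$ has no $t^{1-\varepsilon}s^{O(1)}$-time algorithm.
- (b) Under ∀∃-SYM-SETH, AND Subset Sum on $N$ instances, each with at most $N^\varepsilon$ integers and target at most $N^\delta$, has no $O(N^{1+\delta-\varepsilon})$-time algorithm.

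All reductions are deterministic, so both theorems also hold for randomized algorithms under the randomized hypotheses.

**Theorem 3 (unconditional algorithms).** On a word RAM, the optimal value can be computed deterministically

- (a) in time $\tilde O(P)\le\tilde O(nP_{\max})$ for $P_2||T_{\max}$ and $P_2|r_j|C_{\max}$;
- (b) in time $O\big(Pp_\#\log(2n/p_\#)\big)$ for $1||\sum w_jU_j$.

Under BP-SETH, the two problems in (a) therefore have complexity $(nP_{\max})^{1\pm o(1)}$ for every polynomial relation between $n$ and $P_{\max}$. This answers the question of [ABHS22a] for them.

The bound in (b) is never worse than $O(nP)$. Since $p_\#\le\min\{P_{\max},\sqrt{2P}\}$, it is also $O(nP_{\max}^2\log n)$ and $O(P^{3/2}\log n)$.

**Ideas used from elsewhere.** Forcing equality through sums of squares is due to Behrend [Beh46], and underlies the reductions in [ALW14, ABHS22b]. Weights of decreasing density appear in [ABHS22a]. Our counter gadgets are in the spirit of [FJ15]. The recursion in Section 7 adapts a folklore method for counting lattice paths under a boundary; compare [A+21]. The technique of [FW25] could probably be adapted to give a randomized version of Theorem 3(a).

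### 1.4 Conventions

The symbol $\xi$ denotes a factor $2^{O(\sqrt\gamma\,\nu)}$ with an absolute implied constant. It may change between occurrences. We assume that $\nu$ is large in terms of $\gamma$.

We write $[j]=\{1,\dots,j\}$ and $p(X)=\sum_{j\in X}p_j$, and use two standard facts.

- **Due-date order.** If $d_1\le\dots\le d_n$, a set $X$ of jobs can run on time on one machine if and only if $p(X\cap[j])\le d_j$ for all $j$.
- **Time reversal.** Jobs with release dates $r_j$ can finish by time $C$ if and only if, without release dates, they can meet the due dates $C-r_j$.

## 2. A consistency test

Our reductions read each variable many times, yet can afford only about one bit of the target per variable. The following test makes this possible.

Fix integers $h,q,R\ge1$ and put $H=2^h$. We view an assignment to $q$ blocks as $y\in\{0,\dots,H-1\}^q$. Consider vectors with coordinates $C_1,\dots,C_q,S_1,\dots,S_q,Q$. Let $\chi(i,v)$ be the vector with
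$$C_i=1,\qquad S_i=v,\qquad Q=v^2,$$
and zeros elsewhere. It represents the *claim* that $y_i=v$. For $0\le v<H$ and $0\le m\le R$, define the nonnegative vectors
$$\bar\chi(i,v,m)=R\,\chi(i,H)-m\,\chi(i,v),\qquad \tau=R\sum_{i=1}^q\chi(i,H).$$

**Lemma 4.** For any list of claims $(i_s,v_s)$, the equation
$$\sum_s\chi(i_s,v_s)+\sum_{i=1}^q\bar\chi(i,y_i,m_i)=\tau$$
holds if and only if $v_s=y_{i_s}$ for all $s$ and each $m_i$ is the number of claims about block $i$.

*Proof.* The equation says that $\sum_s\chi(i_s,v_s)=\sum_im_i\chi(i,y_i)$, so the condition is sufficient.

Conversely, assume the equation. Coordinate $C_i$ shows that there are $m_i$ claims about block $i$. Coordinate $S_i$ shows that their values sum to $m_iy_i$. Coordinate $Q$ gives $\sum_sv_s^2=\sum_im_iy_i^2$. Therefore
$$\sum_s(v_s-y_{i_s})^2=\sum_im_iy_i^2-2\sum_im_iy_i^2+\sum_im_iy_i^2=0.\qquad\square$$

To *pack* a vector into an integer, we give each coordinate a radix and take the mixed-radix value. Packing is additive. It is injective on nonnegative vectors whose entries are below their radices.

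## 3. From counting circuits to Subset Sum

We want a solution to select one item for each function $f_j$. A separate coordinate for each $j$ would cost $L$ bits, which is far too many. The key observation is that such coordinates are unnecessary. Once all selected items agree with one assignment, only one item per function is available, so it is enough to count the items.

**Lemma 5.** Take a $\gamma$-local counting circuit and fix all but its last $k\ge1$ variables. In time $\xi$ one can construct a Subset Sum instance that is a yes-instance if and only if the restricted circuit is satisfiable. Its target satisfies $t\le2^k\xi$. It has $O((L+q)^22^{bh})\le\xi$ distinct integers, each at most $t$.

*Proof.* Keep only the blocks containing a free variable, and pad each to $h$ variables. From now on $q$ denotes their number, so $qh\le k+2h$. Put $R=L$ and $K=L+q+1$.

Extend the vectors of Section 2 by coordinates $V_0,\dots,V_q,T,J,Z$. Every item has $Z=1$, and unspecified entries are zero.

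- **Function items.** For each $j$ and each assignment $\sigma$ to the blocks read by $f_j$, take $\sum_i\chi(i,\sigma_i)$, summed over those blocks, with $T=f_j(\sigma)$ and $J=j$.
- **Block items.** For each $i\in[q]$, $0\le v<H$ and $0\le m\le L$, take $\bar\chi(i,v,m)$ with $V_i=1$.
- **Output items.** For each $a\in A$, take $V_0=1$ and $T=L-a$.

The coordinate $J$ only serves to make the items distinct. The only remaining duplicates are the block items with $m=0$, and we keep one of these per block. The target is $\tau$, extended by
$$V_0=\dots=V_q=1,\qquad T=L,\qquad J=L(L+1)/2,\qquad Z=K.$$

*Completeness.* Let $y$ be accepted. For each $j$ select the function item agreeing with $y$. For each $i$ select the block item $(i,y_i,m_i)$, where $m_i$ is the number of functions reading block $i$. Select the output item $a=\sum_jf_j(y)$. These vectors sum to the target.

*Soundness.* Suppose a set of vectors sums to the target. By the $V$ coordinates, it contains one output item $a$ and one block item $(i,y_i,m_i)$ for each $i$. By $Z$, it contains exactly $L$ function items. By Lemma 4, all of them agree with $y$. For each $j$ only one function item agrees with $y$, and no item is used twice. So the set contains exactly one item for each $j$. Coordinate $T$ now gives $\sum_jf_j(y)=a\in A$.

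*Packing.* Make $Z$ the most significant coordinate. Use radix $K^2H+1$ for each $S_i$, radix $K^2H^2+1$ for $Q$, and radix $K^2+1$ for the other coordinates below $Z$. The entries of the target are below these radices, and so are the entries of any sum of at most $K$ items.

Let $\Omega$ be the product of the radices. Each packed item lies in $[\Omega,2\Omega)$, and the packed target $t$ lies in $[K\Omega,(K+1)\Omega)$. Hence an integer solution has at most $K$ items, produces no carries, and is a vector solution. Finally,
$$\log t\le(q+2)h+O(q\log K)\le k+O(\gamma\nu).$$
There are at most $LH^b+qH(L+1)+L+1$ items. $\square$

The level-order problem can count yes-instances, so it can express their OR as well as their AND.

**Lemma 6.** Let $(X_i,t_i)$, $i\in[N]$, be Subset Sum instances, each with at most $s$ positive integers, and with all integers and targets in $[1,t]$. One can construct a level-order instance with at most $N(s+3)$ jobs and $P_{\max}=O(st)$ whose optimum determines the number of yes-instances.

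*Proof.* Let $Y_i$ be $X_i$ with one additional item $t_i+1$, and let $\sigma_i$ be the sum of $Y_i$. Class $i$ has a job for each item of $Y_i$, and two long jobs of lengths $\sigma_i+t_i$ and $2\sigma_i-t_i$. Its total length is $4\sigma_i$.

The long jobs have total length $3\sigma_i$, so makespan $2\sigma_i$ requires separating them. This makespan is therefore attainable exactly when a subset of $Y_i$ sums to $t_i$. Such a subset cannot use the item $t_i+1$, so it exists exactly when $(X_i,t_i)$ is a yes-instance.

Makespan $2\sigma_i+1$ is always attainable: give one machine just the jobs of lengths $2\sigma_i-t_i$ and $t_i+1$. The overall optimum is the sum of the class optima. It thus equals $2\sum_i\sigma_i$ plus the number of no-instances. $\square$

## 4. From branching programs to narrow paths

A *$(\Delta,W)$-narrow instance* consists of a directed multigraph on $\{0,\dots,m\}$, integer edge costs $c_e\ge0$, and a target $0\le t<W$, such that

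- every edge $(u,v)$ satisfies $0<v-u\le\Delta$, and
- every path has cost less than $W$.

It is a yes-instance if some path from $0$ to $m$ has cost exactly $t$.

**Lemma 7.** Let a nondeterministic branching program of size $S\le2^{\gamma\nu}$ and an integer $k\in[\nu]$ be given. In time $2^{\nu-k}\xi$ one can construct a narrow instance that is a yes-instance if and only if the program is satisfiable. It has at most $2^{\nu-k}\xi$ vertices and edges, and $\Delta W\le2^k\xi$.

*Proof.* Split the last $k$ variables into $q=\lceil k/h\rceil$ blocks of $h=\lceil\sqrt\gamma\,\nu\rceil$ variables, padding the last block. Then $q\le2/\sqrt\gamma$. Put $R=S$ and $K=S+q$.

For each assignment $\rho$ to the first $\nu-k$ variables, build a graph $G_\rho$ from the program as follows.

1. Delete the edges whose literal is false under $\rho$, and erase the labels that are true under $\rho$. Unlabelled edges have cost zero.
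2. Replace each edge labelled by a literal in block $i$ with parallel edges of cost $\chi(i,v)$, one for each block value $v$ satisfying the literal.
3. Append $q$ steps after the accept vertex. Step $i$ has parallel edges of cost $\bar\chi(i,v,m')$ for all $0\le v<H$ and $0\le m'\le R$. Call the last vertex the *end*.

A start–end path consists of a start–accept path of the program, with a claim for each literal it reads, followed by a choice of $(y_i,m_i)$ for each block. If its cost is $\tau$, then all its claims agree with $y$ by Lemma 4, so the program accepts $(\rho,y)$. Conversely, an accepting path for $(\rho,y)$ reads at most $R$ literals, so it extends to a path of cost $\tau$.

Every path in $G_\rho$ has at most $K$ edges. Pack with radix $KR+1$ for $C_i$, radix $KRH+1$ for $S_i$, and radix $KRH^2+1$ for $Q$. The entries of $\tau$, and of the cost of any path, are below these radices. Let $W$ be the product of the radices and $t$ the packed value of $\tau$. Then
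$$W\le(2KR)^{2q+1}H^{q+2}\le2^k\xi .$$

Number the graphs $G_1,\dots,G_M$, where $M=2^{\nu-k}$. Add vertices $u_i,v_i$, and order all vertices as
$$u_1,G_1,v_1,\ u_2,G_2,v_2,\ \dots,\ u_M,G_M,v_M,$$
with each $G_i$ in topological order. Add zero-cost edges
$$u_i\to u_{i+1},\qquad u_i\to\mathrm{start}(G_i),\qquad \mathrm{end}(G_i)\to v_i,\qquad v_i\to v_{i+1}.$$

Every edge spans at most $\Delta=K+2\le\xi$ positions. Every path meets at most one $G_i$, so it has cost less than $W$. A path from $u_1$ to $v_M$ crosses exactly one $G_i$ from start to end, and every such crossing extends to a path from $u_1$ to $v_M$. $\square$

## 5. From narrow paths to schedules

In both reductions below, the processing times depend only on $\Delta W$ and not on the number of vertices. This is what produces the factor $n$ in the lower bound.

### 5.1 One machine

**Lemma 8.** A $(\Delta,W)$-narrow instance reduces to each of the four one-machine problems, with one job per edge and $P_{\max}<(\Delta+1)W$. All numbers are polynomial in $m$ and $W$.

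*Proof.* Put $\phi(x)=x(2m-x)$ and $\Lambda=W(m+1)$. The function $\phi$ is strictly increasing and strictly concave on $[0,m]$, with $\phi(0)=0$ and $\phi(m)=m^2$. For each edge $e=(u,v)$ create a job with
$$p_e=W(v-u)+c_e,\qquad d_e=\min\{W(v+1)-1,\ Wm+t\},\qquad w_e=\Lambda\big(\phi(v)-\phi(u)\big)+c_e .$$
We claim that the narrow instance is a yes-instance if and only if jobs of total weight at least $\Theta=\Lambda m^2+t$ can run on time.

Given a path from $0$ to $m$ of cost $t$, run its jobs in path order. The job of edge $e=(u,v)$ finishes by time $Wv+t\le d_e$. The weights sum to $\Theta$.

Conversely, let the jobs $e_i=(u_i,v_i)$, for $i=1,\dots,s$, run on time in this order and have total weight at least $\Theta$. Put $\ell_i=\sum_{j\le i}(v_j-u_j)$. Job $e_i$ finishes no earlier than $W\ell_i$ and before $W(v_i+1)$, so $\ell_i\le v_i$.

Thus $[\ell_{i-1},\ell_i]$ is the interval $[u_i,v_i]$ shifted weakly to the left. By strict concavity,
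$$\phi(v_i)-\phi(u_i)\le\phi(\ell_i)-\phi(\ell_{i-1}),$$
with equality only if the two intervals coincide. Summing gives
$$\sum_i\big(\phi(v_i)-\phi(u_i)\big)\le\phi(\ell_s)\le m^2 .$$

The left side is an integer, and $\sum_ic_{e_i}\le Wm+t<\Lambda$. So total weight at least $\Theta$ forces equality throughout. Hence $u_i=\ell_{i-1}$, $v_i=\ell_i$ and $\ell_s=m$, which means that the edges form a path from $0$ to $m$. The weight bound gives $\sum_ic_{e_i}\ge t$, and the last due date gives $\sum_ic_{e_i}\le t$. This proves the claim and handles $1||\sum w_jU_j$.

For the other problems, take the rejection budget $\sum_ew_e-\Theta$. If it is negative, answer no. Otherwise the optimum of $\sum U_j$, and likewise of $T_{\max}$, is zero exactly for yes-instances. Time reversal with $C=Wm+t$ handles the problem with release dates. $\square$

### 5.2 Two machines

A *counter program* acts on an integer $z$, initially $0$. It is a sequence of instructions of the form

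> add $a$ or $b$ to $z$; then require $l\le z\le r$,

with integers $a\le b$ and $l\le r$. It is *feasible* if some sequence of choices meets all requirements.

**Lemma 9.** A $(\Delta,W)$-narrow instance with edge set $E$ reduces to feasibility of a counter program with $O(m+|E|)$ instructions, whose constants have absolute value at most $B=(2\Delta+2)W$.

*Proof.* The program has rounds $u=0,\dots,m-1$. Round $u$ processes each edge $e=(u,v)$ by two instructions:

1. Add $0$ or $(2\Delta+1)W+c_e$. Require $0\le z<(2\Delta+2)W$.
2. Add $0$ or $-(2\Delta+1-(v-u))W$. Require $0\le z<(\Delta+1)W$.

After all its edges, the round ends with:

3. Add $-W$. Require $0\le z<(\Delta+1)W$.

After the last round, add $0$ and require $z=t$.

We prove the following invariant for round $u$, before and after each edge is processed. The attainable values of $z$ are exactly the numbers
$$(x-u)W+c(\pi),$$
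where $\pi$ is a path from $0$ to a vertex $x\ge u$ that uses only processed edges. Initially this describes just the empty path. Every such $x$ is at most $u+\Delta$, so all these values are less than $(\Delta+1)W$.

Consider the two instructions for $e=(u,v)$.

- Suppose instruction 1 adds zero. The nonzero choice in instruction 2 subtracts at least $(\Delta+1)W$ and fails. The zero choice passes, and $z$ is unchanged.
- Suppose instruction 1 makes the nonzero choice. It fails if $x>u$. It passes if $x=u$, because $c(\pi)+c_e<W$. Instruction 2 must then make its nonzero choice, which gives $z=(v-u)W+c(\pi)+c_e$.

So the new values correspond exactly to extensions by $e$. These are all the new paths, since no processed edge leaves $v$.

Instruction 3 discards the paths ending at $u$ and establishes the invariant for $u+1$. After the last round, the attainable values are the costs of the paths from $0$ to $m$. $\square$

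**Lemma 10.** Given a counter program with $s$ instructions and constants of absolute value at most $B\ge1$, one can construct at most $3s+1$ jobs with $P_{\max}\le12B$. They can all run on time on two identical machines if and only if the program is feasible.

*Proof.* We list the jobs as pairs $(p_j,g_j)$, calling $g_j$ the *cap*. The first job is $(5B,5B)$. Each instruction then contributes the three jobs
$$(b-a,\ 9B),\qquad(10B-a-b,\ 5B-2l),\qquad(10B,\ 5B+2r),$$
where the first is omitted if $a=b$. Set
$$d_j=\left\lfloor\frac{p([j])+g_j}{2}\right\rfloor .$$

All caps lie in $[3B,9B]$. Every job after the initial one has cap $9B$ or length at least $8B$. Hence $p_j+g_j\ge g_{j-1}$, and the due dates are nondecreasing.

Fix an assignment of jobs to machines. Let $D_j$ be the load of machine 1 minus the load of machine 2 among the first $j$ jobs. These loads are the integers $(p([j])\pm D_j)/2$. By due-date order, the assignment is on time if and only if $|D_j|\le g_j$ for all $j$.

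By symmetry, put the initial job on machine 1. We show that between instructions the load difference is $D=5B+2z$, where $z$ is the counter value. Suppose this holds before an instruction, and note that $|z|\le B$.

- The two placements of its first job give $D=5B+2z'-a-b$, with $z'=z+a$ or $z'=z+b$. Both values lie in $[B,9B]$ and respect the cap. The formula also holds when the job is omitted. We have $|z'|\le2B$.
- The second job has length at least $8B$ and cap at most $7B$, so it must go to machine 2. Then $D=-5B+2z'<0$, and the cap holds exactly when $z'\ge l$.
- For the same reason, the third job must go to machine 1. Then $D=5B+2z'>0$, and the cap holds exactly when $z'\le r$.

Thus on-time assignments correspond to feasible executions. $\square$

All jobs are on time exactly when $T_{\max}=0$, or equivalently $\sum U_j=0$. Using time reversal for $P_2|r_j|C_{\max}$, Lemmas 9 and 10 reduce a narrow instance to each of the three two-machine problems, with $O(m+|E|)$ jobs and $P_{\max}=O(\Delta W)$.

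## 6. Proofs of Theorems 1 and 2

For Theorem 2(a), apply Lemma 5 with $k=\nu$. We may assume $\varepsilon<1$. A $t^{1-\varepsilon}s^{c}$-time algorithm then decides satisfiability in time $2^{(1-\varepsilon)\nu}\xi^{c+1}$. For small enough $\gamma$, this contradicts SYM-SETH.

For the remaining statements, put $\alpha=1/(1+\delta)$. Choose $\eta,\theta>0$ such that
$$\alpha+\eta\le1-\theta\qquad\text{and}\qquad(\alpha+\eta)(1+\delta-\varepsilon)\le1-\theta .$$
Set $k=\nu-\lceil\alpha\nu\rceil\le\delta\alpha\nu$ and $N=\lceil2^{(\alpha+\eta)\nu}\rceil$. Choose $\gamma\le\theta$ so small that, for large $\nu$, each of the finitely many factors $\xi$ in our reductions satisfies
$$2^{\nu-k}\xi\le N,\qquad 2^k\xi\le N^\delta,\qquad \xi\le N^\varepsilon .$$

- **Theorem 1(a).** Apply Lemma 7 and then Section 5. This turns a branching program into an equivalent scheduling instance with at most $N$ jobs and $P_{\max}\le N^\delta$.
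- **Theorem 1(b).** Since SYM-SETH implies BP-SETH, only level order remains. Apply Lemma 5 for each assignment to the first $\nu-k$ variables, and then apply Lemma 6. The result has at most $N$ jobs and $P_{\max}\le N^\delta$. Its optimum shows whether some restriction is satisfiable.
- **Theorem 2(b).** Use the same $2^{\nu-k}$ Subset Sum instances, repeating one of them to obtain exactly $N$. All are yes-instances if and only if the ∀∃ sentence is true.

Each reduction takes time $2^{\nu-k}\xi\le N$ and produces numbers of size $N^{O(1)}$. The assumed algorithm would therefore give total time
$$O(N+N^{1+\delta-\varepsilon})=O(2^{(1-\theta)\nu})\le O(2^{(1-\gamma)\nu}),$$
contradicting the respective hypothesis. $\square$

**Remark.** The authors of [ABHS22a] ask whether $N^\varepsilon$ integers per instance can be reduced to $O(\log N)$. The item count in Lemma 5 gives partial progress. Starting from polynomial-size $\mathsf{ACC}^0$ circuits, it is $2^{(\log\log N)^{O(1)}}$. Starting from bounded-width CNFs, we can take $b=O(1)$, $L=\nu^{O(1)}$ and $h=O(\log\nu)$, and it is $(\log N)^{O(1)}$.

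## 7. Algorithms

We solve a common generalization. Each job $j$ has a processing time, a weight and an interval $[l_j,u_j]$. Call $X\subseteq[n]$ *admissible* if
$$l_j\le p(X\cap[j])\le u_j\qquad\text{for all }j.$$

**Proposition 11.** One can decide whether an admissible set exists in time $\tilde O(P)$. One can compute the maximum weight of an admissible set in time $O(Pp_\#\log(2n/p_\#))$.

*Proof.* A *table* is a function $A:\mathbb Z\to\mathbb Z\cup\{-\infty\}$ with finitely many finite entries. Their positions form its *support*, and we store them in a sorted list. Define
$$(\Psi_jA)(x)=\max\{A(x),\ A(x-p_j)+w_j\}.$$
Let $\Phi_jA$ equal $\Psi_jA$ on $[l_j,u_j]$ and $-\infty$ elsewhere.

For an interval $I$ of job indices, let $\Phi_I$ and $\Psi_I$ be the compositions of these operators in index order. Both commute with pointwise maxima. We need $\Phi_{[n]}A_0$, where the only finite entry of $A_0$ is $A_0(0)=0$.

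*The recursion.* Put $P_I=p(I)$, $l_I=\max_{j\in I}l_j$ and $u_I=\min_{j\in I}u_j$. If the load before $I$ is $x$, then every load during $I$ lies in $[x,x+P_I]$. This gives three kinds of positions.

- Position $x$ is *dead* if $x+P_I<l_I$ or $x>u_I$. Every continuation from $x$ violates a constraint in $I$.
- It is *safe* if $l_I\le x$ and $x+P_I\le u_I$. No continuation from $x$ violates a constraint in $I$.
- Otherwise it is *critical*, and it lies in $[l_I-P_I,\,l_I)\cup(u_I-P_I,\,u_I]$.

Let $A^{\rm safe}$ and $A^{\rm crit}$ be the corresponding restrictions of $A$. If $I_1,I_2$ are the two halves of $I$, then
$$\Phi_IA=\max\big\{\Psi_IA^{\rm safe},\ \Phi_{I_2}(\Phi_{I_1}A^{\rm crit})\big\}.$$
We compute the first term directly and the second by two successive recursive calls. For a single job we apply $\Phi_j$ directly. Each node of a balanced binary tree on $[n]$ is called once.

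*Table sizes.* Let $I'$ be the parent of $I$, with $I'=I$ at the root. The critical positions of $I'$ lie in two intervals of $P_{I'}$ integers each. Processing the first child extends each interval by at most $P_{I'}$. So the input and output of the call for $I$ are supported on two known intervals of length $O(P_{I'})$.

Apart from its recursive calls, this call therefore needs $O(P_{I'})$ time and two applications of $\Psi_I$ to arrays of length $O(P_{I'})$. At each depth of the tree, the numbers $P_{I'}$ sum to at most $2P$.

*Feasibility.* Here only supports matter. Precompute the set of subset sums of every node, bottom-up, by Boolean convolution. Applying $\Psi_I$ is then one further Boolean convolution. With the fast Fourier transform each depth costs $\tilde O(P)$, and there are $O(\log 2n)$ depths.

*Weights.* We apply $\Psi_I$ by the knapsack method of [KP04, AT19]. It rests on the following consequence of the SMAWK algorithm: the $(\max,+)$-convolution of an arbitrary sequence with a concave sequence can be computed in time linear in their total length. Entries $-\infty$ can be represented by sufficiently negative numbers.

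The operators $\Psi_j$ commute, so we group the jobs of $I$ by processing time. Consider a group of $c$ jobs of length $p$. The total weight of its $i$ heaviest jobs is a concave function of $i$. Applying the group therefore takes one such convolution for each residue class modulo $p$, in total time $O(P_{I'}+pc)=O(P_{I'})$. The sorted groups for all nodes are obtained by merge sort in time $O(n\log n)$.

A node at depth $i$ has at most $\min\{p_\#,\lceil n/2^i\rceil\}$ groups. The total time is
$$O\Big(P\sum_{i=0}^{\lceil\log n\rceil}\min\{p_\#,\lceil n/2^i\rceil\}\Big)=O\big(Pp_\#\log(2n/p_\#)\big),$$
which also covers the sorting. $\square$

*Proof of Theorem 3.* Sort the jobs by due date. With $[l_j,u_j]=[0,d_j]$, the admissible sets are exactly the sets that can run on time on one machine. Subtracting their maximum weight from $\sum_jw_j$ proves (b).

With $[l_j,u_j]=[p([j])-d_j,\ d_j]$, a set is admissible exactly when it and its complement can each run on time on one machine. So we can decide in time $\tilde O(P)$ whether two machines can meet all due dates.

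For $P_2||T_{\max}$, binary search over $T\in[0,P]$ with due dates $d_j+T$. For $P_2|r_j|C_{\max}$, binary search over $C\in[r_{\max},r_{\max}+P]$ with due dates $C-r_j$. This proves (a). $\square$

## 8. What remains open

The bound $nP_{\max}$ is now conditionally tight for three of the eight problems. A gap remains for the other five. For $1||\sum w_jU_j$ it is at most a factor $\min\{n,P_{\max}\}$, up to lower-order terms.

Theorem 3(b) achieves the running time $\tilde O(n+d_{\max}P_{\max})$ asked for in [JSW26] when $P=\tilde O(d_{\max})$, but not in general. We also do not know whether BP-SETH suffices for Subset Sum itself.
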